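\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\D{\mathbb D}
\def\SS{\mathbb S}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\operatorname{Tr}}
\def\Re{\operatorname{Re}}
\def\Res{\operatorname{Res}}
\def\PP{\boldsymbol\Psi}
\def\In{{\rm in}}
\def\Out{{\rm out}}

\begin{document}

\title[A uniqueness theorem for the Steklov spectrum]{A uniqueness theorem for the Steklov spectrum of a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simply connected planar domain is described by the density of its boundary arc length in a conformal parametrization. We prove that two domains with the same Steklov spectrum are isometric if their densities are trigonometric polynomials, of arbitrary degrees. The same is true if the Fourier coefficients of the densities decay sufficiently fast. No symmetry, genericity or closeness to a disc is assumed. The statement is known to be false for rational densities.
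\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the closed unit disc and $\SS=\partial\D$. By a {\it domain} $\Omega$ we mean the image of $\D$ under a smooth immersion $\Phi:\D\to\C$ that is holomorphic in the interior. If $\Phi$ is not injective, $\Omega$ is understood as a multisheet domain. The {\it Dirichlet-to-Neumann operator} $\Lambda_\Omega$ sends a function on $\partial\Omega$ to the outward normal derivative of its harmonic extension. Its eigenvalues, listed with multiplicities, form the {\it Steklov spectrum}
$$
{\rm Sp}(\Omega)=\{0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots\}.
$$
If $L$ is the length of $\partial\Omega$ and $\{\lambda^0_n\}=\{0,1,1,2,2,\dots\}$, then
\begin{equation}
\lambda_n=\frac{2\pi}{L}\lambda^0_n+O(n^{-N})\quad\mbox{for every}\ N,
\label{1.1}
\end{equation}
see \cite{E} and \cite[Lemma 2.1]{GPPS}. Hence the {\it zeta function} $\zeta_\Omega(s)=\sum_{n\geq1}\lambda_n^{-s}$ continues meromorphically to $\C$.

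Jollivet and Sharafutdinov \cite{JS1} conjectured that ${\rm Sp}(\Omega)$ determines $\Omega$ up to isometry; see also \cite[Open Problem 6]{GP}. By (\ref{1.1}), all domains with a given perimeter have the same eigenvalue asymptotics, so the shape has to be read from the remainder. The disc is determined by its spectrum, by Weinstock's inequality \cite{We} or by \cite{E}. A strong form of this fact is proved in \cite{JS2}: if $L=2\pi$ and $\Omega$ is not a disc, then
\begin{equation}
e^{-\alpha s}\big(\zeta_\Omega(-s)-\zeta_\D(-s)\big)\to+\infty\quad\mbox{as}\ s\to+\infty,\quad\mbox{for every}\ \alpha>0.
\label{1.2}
\end{equation}
The values $\zeta_\Omega(-2k)$ were studied in \cite{MS}, and were used in \cite{JS3} to prove that isospectral families are $C^\infty$-precompact. There are also uniqueness results for circular annuli \cite{JW} and inverse results for generic curvilinear polygons, where the corners are visible in the asymptotics \cite{KL}.

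Recently Hu, Shi and Tang \cite{HST} disproved the conjecture. Using Sunada's method, they found isospectral non-isometric domains that are real-analytic, strictly convex and arbitrarily close to a disc. This leaves the question of whether the conjecture holds in some large class of smooth domains. We have found no uniqueness theorem in the literature for a class that is dense among such domains. (For the related Neumann--Poincar\'e spectrum, Ammari and Colbrook \cite{AC} prove uniqueness in finite-dimensional cones near the disc.)

The {\it density} of the parametrization $\Phi$ is the positive function
$$
\rho=|\Phi'|\big|_\SS,\qquad\rho(z)=\sum_{k\in\Z}\rho_kz^k.
$$
Every smooth positive function is a density, and $\rho$ determines $\Phi$ up to a rigid motion. By the Fej\'er--Riesz theorem, $\rho$ is a trigonometric polynomial if and only if $\Phi'$ is the square of a polynomial. Equivalently, the integral of a holomorphic function with respect to arc length on $\partial\Omega$ depends only on a finite jet of the function at $\Phi(0)$. Domains with such a parametrization are called {\it one-point arc length quadrature domains}, cf.\ \cite{Gu}. They are $C^\infty$-dense among all domains.

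We prove the following two theorems.

\begin{theorem}\label{Th1}
Two one-point arc length quadrature domains with the same Steklov spectrum are isometric. It suffices that $\lambda_n$ coincide for all large $n$.
\end{theorem}

\begin{theorem}\label{Th2}
There is a sequence $\varepsilon_n>0$ with the following property. If two domains have densities with Fourier coefficients $O(\varepsilon_{|n|})$ and have the same Steklov spectrum, then they are isometric.
\end{theorem}

Thus the conjecture is true for all sufficiently regular domains, although it is false for analytic ones. The densities in \cite{HST} are multiples of $|B'|$, where the $B$ are Blaschke products of degree seven that can be taken arbitrarily close to $z^7$. These densities are rational functions of $z$ with poles arbitrarily close to $0$ and $\infty$. So polynomials cannot be replaced with rational functions in Theorem \ref{Th1}, and no geometric sequence works in Theorem \ref{Th2}. Two limitations should be noted: both domains must belong to the class in question, and our sequence $\varepsilon_n$ is not explicit.

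We will prove the theorems in a more precise form stated on the circle. Let $\Lambda=\Lambda_\D$, so that $\Lambda z^n=|n|z^n$. The Steklov eigenvalues of $\Omega$ are the eigenvalues $\lambda_n(\rho)$ of the problem
\begin{equation}
\Lambda u=\lambda\rho u\quad\mbox{on}\ \SS,
\label{1.3}
\end{equation}
and $L=2\pi\rho_0$. (The function $a$ of \cite{JS1,JS2,JS3} is $1/\rho$.) We write $\zeta_\rho=\zeta_\Omega$. Two densities are {\it congruent} if $\tilde\rho(z)=\rho(cz)$ or $\tilde\rho(z)=\rho(c/z)$ with $|c|=1$. Congruent densities give isometric domains.

\begin{theorem}\label{Th3}
For positive trigonometric polynomials $\rho$ and $\tilde\rho$, the following statements are equivalent:

{\rm(i)} $\rho$ and $\tilde\rho$ are congruent;

{\rm(ii)} $\lambda_n(\rho)=\lambda_n(\tilde\rho)$ for all sufficiently large $n$;

{\rm(iii)} $\rho_0=\tilde\rho_0$ and $\zeta_\rho(-k)=\zeta_{\tilde\rho}(-k)$ for $k=1,2,\dots$.
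\end{theorem}

\begin{theorem}\label{Th4}
{\rm(1)} For every $m$ there is $N(m)$ such that two positive trigonometric polynomials of degree at most $m$ are congruent whenever $\rho_0=\tilde\rho_0$ and $\zeta_\rho(k)=\zeta_{\tilde\rho}(k)$ for $k=2,\dots,N(m)$.

{\rm(2)} There is a sequence $\varepsilon_n>0$ such that two isospectral densities with Fourier coefficients $O(\varepsilon_{|n|})$ are congruent.
\end{theorem}

By uniformization, the results also apply to Riemannian metrics on $\D$ whose boundary length element, in a global conformal coordinate, has a density of the above kind. Two such metrics are Steklov isospectral if and only if they differ by a diffeomorphism and a conformal factor equal to $1$ on $\SS$.

To prove Theorem \ref{Th3}, we express the spectrum as the zero set of a determinant of exponential integrals. The Stokes matrices of these integrals generate an algebraic group. Positivity of $\rho$ produces an operator of rank one in its Lie algebra, and this forces isospectral densities to have the same Stokes matrices. The densities are then compared by means of a theorem of Noordman, van der Put and Top \cite{NPT} on autonomous differential equations.

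Several of the tools are borrowed. Steepest descent cycles and their residue duality are classical, see Pham \cite{Ph}. Lemma \ref{L5} is a version of Ramis's density theorem \cite[Chapter 8]{PS}; we prove it directly, because our integrals are not given as solutions of a linear differential equation in $\lambda$. Comparing two groups by means of a rank one operator and Goursat's lemma follows the method of Katz \cite{Ka}.

\section{Proof of Theorem \ref{Th3}}

Clearly (i) implies (ii) and (iii). Assume (ii) or (iii). In either case $\rho_0=\tilde\rho_0$, and we normalize $\rho_0=1$. By (\ref{1.1}),
\begin{equation}
\zeta_\rho(-s)-\zeta_{\tilde\rho}(-s)=\sum_{n\geq1}(\lambda_n^s-\tilde\lambda_n^s)\qquad(s\in\C).
\label{2.0}
\end{equation}
If $\tilde\rho\equiv1$, this function is a finite sum of exponentials or vanishes at all positive integers. By (\ref{1.2}), $\rho$ is then a density of the disc, i.e., a Poisson kernel. Being a trigonometric polynomial, it equals $1$. So we may assume that $\rho$ and $\tilde\rho$ have degrees $m,\tilde m\geq1$. Every object constructed below from $\rho$ has a counterpart for $\tilde\rho$, marked with a tilde. An {\it exponential polynomial} is a finite sum $\sum c_je^{\beta_j\lambda}$ with $c_j,\beta_j\in\C$.

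Regard $\rho$ as a function on $\C^*$. It has $m$ zeros inside $\SS$ and $m$ outside, counted with multiplicities. Put $z=e^w$ and
$$
\omega=\rho(z)\frac{dz}{z}=dS,\qquad S=w+\sum_{k\neq0}\frac{\rho_k}{k}e^{kw}.
$$
Let $E$ be the space of functions $h=p/\rho$, where $p=\sum_{|k|\leq m}p_kz^k$, taken modulo constants. Then $\dim E=2m$. The forms $h\omega$ are exactly the rational forms whose only poles are at $0$ and $\infty$, of order at most $m+1$.

Let $\lambda$ range over the Riemann surface of the logarithm. As $\Re w\to\pm\infty$, the leading term of $S$ is a multiple of $e^{\pm mw}$. The leading term of $\lambda S$ has positive real part in horizontal half-strips, which repeat with period $2\pi i/m$. We call them the left and right {\it valleys} of $e^{-\lambda S}$, and define the valleys of $e^{\lambda S}$ likewise. A {\it cycle} is a path in the $w$-plane that comes from infinity in one valley and goes to infinity in another. Number the valleys from bottom to top and set
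$$
\ell_j(\phi)=\int_{\gamma_j}e^{-\lambda S}\phi,\qquad \ell^-_j(\phi)=\int_{\gamma^-_j}e^{\lambda S}\phi .
$$
Here $\gamma_j\subset\{\Re w\leq0\}$ joins the left valleys $j-1$ and $j$ of $e^{-\lambda S}$, and $\gamma^-_j\subset\{\Re w\geq0\}$ joins the right valleys $j-1$ and $j$ of $e^{\lambda S}$. We have $\ell_{j+m}=e^{-2\pi i\lambda}\ell_j$ and $\ell^-_{j+m}=e^{2\pi i\lambda}\ell^-_j$. Both integrals vanish for $\phi=\omega$, so $\phi=h\omega$ turns them into functionals on $E$. Let $\Delta(\lambda)$ be the determinant of $\ell_1,\dots,\ell_m,\ell^-_1,\dots,\ell^-_m$ in a fixed basis of $E$.

\begin{lemma}\label{L1}
The function $\lambda^{2\lambda+2m}\Delta(\lambda)$ is entire, of order at most one. Its zeros in $\C^*$ are the numbers $\lambda_n$ $(n\geq1)$, with the same multiplicities.
\end{lemma}

\begin{proof}
When $\arg\lambda$ increases by $2\pi$, $\ell_j$ becomes $\ell_{j+1}$ and $\ell^-_j$ becomes $\ell^-_{j-1}$. So $\Delta$ is multiplied by $e^{-4\pi i\lambda}$, and $\lambda^{2\lambda}\Delta$ is single-valued. For $|\lambda|\geq1$ and bounded $\arg\lambda$, the integrals are $O(e^{C|\lambda|})$. The substitution $w\mapsto w\pm m^{-1}\log\lambda$ makes the cycle and the leading term of the exponent independent of $\lambda$. It shows that every integral of $e^{\mp\lambda S}h\omega$ between two valleys on the same side has the form
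\begin{equation}
\lambda^{-1\pm\lambda/m}F(\lambda^{1/m})\quad\mbox{with an entire}\ F.
\label{2.1}
\end{equation}
This proves the first statement.

Fix $\lambda\neq0$. Let $\phi$ be a form meromorphic near $\D$ whose only pole is at $0$, of order at most $m+1$. We claim that
\begin{equation}
df-\lambda f\omega=\phi
\label{2.2}
\end{equation}
has a solution holomorphic on $\D$ if and only if $\ell_1(\phi)=\dots=\ell_m(\phi)=0$, and that the solution is unique. Necessity follows from $e^{-\lambda S}\phi=d(e^{-\lambda S}f)$. Uniqueness holds because $e^{\lambda S}$ is not holomorphic at $0$. Conversely, if the $\ell_j(\phi)$ vanish, then $f=e^{\lambda S}\int^we^{-\lambda S}\phi$ does not depend on the left valley where the integration starts, and so is a single-valued function of $z$. For small $|z|$, join $w$ to a valley by going vertically to a local maximum of $\Re\lambda S$ and then horizontally to the left. Since $\Re\lambda S$ increases along this path, $f=O(|z|^{-m})$. A pole of $f$ is incompatible with (\ref{2.2}), and the claim follows. In the same way, the $\ell^-_j$ are the obstructions to solving $dg+\lambda g\omega=\phi$ outside the disc, including $\infty$.

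Write a function on $\SS$ as $u=f+g$, with $f$ holomorphic inside and $g$ outside. Then $\Lambda u\,dz/z=df-dg$, and (\ref{1.3}) becomes
$$
df-\lambda f\omega=dg+\lambda g\omega\quad\mbox{on}\ \SS.
$$
The two sides glue to a rational form $h\omega$. Replacing $(f,g)$ with $(f+c,g-c)$ adds a constant to $h$. By the claim, $u\mapsto h$ is an isomorphism of the eigenspace onto the common kernel of the $2m$ functionals.

Suppose the order of a zero $\lambda_*$ of $\Delta$ exceeds the dimension of this kernel. Then there are $h_0\neq0$ and $h_1$ in $E$ such that all the functionals are $O((\lambda-\lambda_*)^2)$ on $h_0+(\lambda-\lambda_*)h_1$. Let $u_0=f_0+g_0$ be the eigenfunction corresponding to $h_0$. Since
$$
h_0\omega=(df_0-\lambda f_0\omega)+(\lambda-\lambda_*)f_0\omega=(dg_0+\lambda g_0\omega)-(\lambda-\lambda_*)g_0\omega,
$$
we get $\ell_j((h_1+f_0)\omega)=\ell^-_j((h_1-g_0)\omega)=0$ at $\lambda_*$. Solve the two corresponding equations and set $u_1=f_1+g_1$. Then $(\Lambda-\lambda_*\rho)u_1=\rho u_0$. The scalar product with $u_0$ gives $\int\rho|u_0|^2=0$, a contradiction.
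\end{proof}

We next describe the formal expansions of such integrals. Let $x$ be a zero of $\rho$ of multiplicity $k-1$, and let $t$ be a local coordinate with $S-S(x)=t^k$. The formulas $t=e^{2\pi ij/k}s^{1/k}$ $(j\in\Z/k\Z)$ define $k$ {\it branches} $z_{x,j}(s)$. They are convergent Puiseux series solving $dz/ds=z/\rho(z)$. Let $V$ be the space of families $v=(c_{x,j})$ of complex numbers with $\sum_jc_{x,j}=0$ for every $x$. It splits as $V=V_\In\oplus V_\Out$ according to the position of $x$ relative to $\SS$, and both summands have dimension $m$. For a rational function $h$, set
$$
h[v]=\sum c_{x,j}\,h(z_{x,j}(s)).
$$
This series has no integer exponents. With $\delta h=dh/\omega$ we have $(\delta h)[v]=dh[v]/ds$. The formal Laplace transform ${\mathcal L}s^\alpha=\Gamma(\alpha+1)\lambda^{-\alpha-1}$ is injective on such series and turns $d/ds$ into multiplication by $\lambda$. Define
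$$
\Psi(v,h)={\mathcal L}\,h[v]\qquad(v\in V,\ h\in E).
$$
The same construction for the form $-\omega$, with $t=e^{\pi i(2j+1)/k}s^{1/k}$, gives $V^-$ and $\Psi^-$.

If $h=\sum a_nt^n$ near $x$, then $n>-k$. There are bases $v_{x,j}$ of $V$ and $v^-_{x,j}$ of $V^-$, with $1\leq j\leq k-1$, such that
$$
h[v_{x,j}]=\sum_{n\equiv-j}a_ns^{n/k},\qquad h[v^-_{x,j}]=\sum_{n\equiv j}a_ne^{\pi in/k}s^{n/k}\qquad(\mbox{congruences mod}\ k).
$$
The coefficients $a_n$ with $n<0$, taken at all zeros, are coordinates on $E$. They give the leading terms of the rows of $\Psi$ and $\Psi^-$. Hence these two matrices are invertible over the field of formal Puiseux series in $1/\lambda$. For the same reason $D\neq0$, where $D$ is the determinant with rows $\Psi(v,\cdot)$, $v$ in a basis of $V_\In$, and $\Psi^-(v,\cdot)$, $v$ in a basis of $V^-_\Out$.

\begin{lemma}\label{L2}
There are nonzero constants $\kappa_{x,j}$ such that, for $h,h^-\in E$,
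\begin{equation}
\sum_{x,j}\kappa_{x,j}\Psi(v_{x,j},h)\Psi^-(v^-_{x,j},h^-)=\lambda^{-1}\sum_x\Res_x(hh^-\omega).
\label{2.3}
\end{equation}
\end{lemma}

\begin{proof}
Let $h^-=\sum b_nt^n$. Take $n\equiv-j$ and $n'=k(l-1)-n$ with $l\geq0$, and put $\alpha=n/k$. The coefficient of $a_nb_{n'}\lambda^{-1-l}$ in $\Psi(v_{x,j},h)\Psi^-(v^-_{x,j},h^-)$ is
$$
\Gamma(1+\alpha)\Gamma(l-\alpha)e^{\pi i(l-1-\alpha)}=\frac{\pi e^{-\pi i\alpha}}{\sin\pi\alpha}\,\alpha(\alpha-1)\cdots(\alpha-l+1).
$$
The fraction depends only on $x$ and $j$; denote it by $k/\kappa_{x,j}$. The coefficient of $a_nb_{n'}$ in $\Res_x(\delta^lh\cdot h^-\omega)$ is $k\alpha(\alpha-1)\cdots(\alpha-l+1)$. Terms with integer $\alpha$ do not contribute to this residue, since then $0\leq\alpha\leq l-1$. So the left side of (\ref{2.3}) equals $\sum_l\lambda^{-1-l}\sum_x\Res_x(\delta^lh\cdot h^-\omega)$. For $l\geq1$ the form $\delta^lh\cdot h^-\omega$ is regular at $0$ and $\infty$, and the sum of its residues is zero.
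\end{proof}

A {\it trajectory of direction} $\theta\in\mathbb R$ is a curve in $\C^*$ along which $e^{-i\theta}\omega>0$. A trajectory issuing from a zero is a {\it ray}, and a ray that ends at a zero is a {\it connection}. Only countably many directions have connections. Call $\theta$ {\it regular} if $\cos\theta\neq0$ and neither $\omega$ nor $\tilde\omega$ has a connection of direction $\theta$.

For regular $\theta$, each branch continues along $\arg s=\theta$ as an infinite ray. The function $\Re S$ is single-valued on $\C^*$ and is unbounded and monotone along the ray. So the ray tends to $0$ or $\infty$, and the equation $dz/ds=z/\rho$ shows that the leading term of $S$ is equivalent to $s$. Thus, for $\lambda$ in the half-plane $\Pi_\theta=\{|\arg\lambda+\theta|<\pi/2\}$, a lift of the ray to the $w$-plane ends in a valley of $e^{-\lambda S}$. Put
$$
\Psi_\theta(v,h)=\int_0^{e^{i\theta}\infty}e^{-\lambda s}h[v]\,ds\qquad(\lambda\in\Pi_\theta),
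$$
and define $\Psi^-_\theta$ and $D_\theta$ accordingly. By Watson's lemma, $\Psi_\theta$ has the asymptotic expansion $\Psi$ in closed subsectors of $\Pi_\theta$. If $v$ is the difference of two branches at $x$, the two rays form a cycle, and
\begin{equation}
\Psi_\theta(v,h)=e^{\lambda S(x)}\int_{\rm cycle}e^{-\lambda S}h\omega.
\label{2.4}
\end{equation}

The next lemma is the only place where the spectral hypothesis enters the rest of the proof.

\begin{lemma}\label{L3}
$D=R\tilde D$ for a rational function $R(\lambda)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, (\ref{1.1}) and Hadamard's theorem,
$$
\Delta=c\lambda^Ne^{\alpha\lambda}F\tilde\Delta,\qquad F(\lambda)=\prod_{n\geq1}\frac{\lambda-\lambda_n}{\lambda-\tilde\lambda_n},
$$
with $c\neq0$ and $N\in\Z$. Under (ii), $F$ is rational. Under (iii), $F=1+O(\lambda^{-\infty})$ for $\Re\lambda\leq0$. Indeed, by (\ref{1.1}), $\log F$ has there the expansion $-\sum_kk^{-1}\lambda^{-k}\sum_n(\lambda_n^k-\tilde\lambda_n^k)$, which vanishes by (\ref{2.0}).

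Take a regular $\theta$ with $\cos\theta<0$. Since $\rho>0$ on $\SS$, trajectories of $\omega$ cross $\SS$ inwards and those of $-\omega$ outwards. So the rays occurring in $\Psi_\theta|_{V_\In}$ end in left valleys, and those in $\Psi^-_\theta|_{V^-_\Out}$ end in right valleys. By (\ref{2.4}), $D_\theta=P\Delta$ with an exponential polynomial $P$, and $P\neq0$ since $D\neq0$. Similarly $\tilde D_\theta=\tilde P\tilde\Delta$. Choose a half-line in $\Pi_\theta\cap\{\Re\lambda<0\}$ along which a single exponential dominates in $P$ and a single one in $\tilde P$. Compare the asymptotic expansions of the two sides of $\tilde PD_\theta=c\lambda^Ne^{\alpha\lambda}FP\tilde D_\theta$. As $D$ and $\tilde D$ are nonzero, the exponential factors must cancel, and the lemma follows.
\end{proof}

\begin{lemma}\label{L4}
For regular $\theta,\theta'$ with $|\theta-\theta'|<\pi$, there is a unique matrix $C_{\theta\theta'}(\lambda)\in{\rm End}\,V$ of exponential polynomials such that
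$$
\Psi_{\theta'}(v,h)=\Psi_\theta(C_{\theta\theta'}(\lambda)v,h)\quad\mbox{in}\ \Pi_\theta\cap\Pi_{\theta'}.
$$
Its inverse is $C_{\theta'\theta}$, and it tends to $1$ as $\lambda\to\infty$ in closed subsectors.
\end{lemma}

\begin{proof}
Follow the trajectories of direction $\theta$ in the $w$-plane. A point that does not lie on a ray of direction $\theta+\pi$ flows into a valley, and this valley depends locally constantly on the point. When the point crosses such a ray issuing from $x$, the old and the new valleys are the ends of two rays of direction $\theta$ from $x$. A compact path between two valleys can be chosen to make finitely many crossings. So any two valleys are joined by a finite chain of cycles of the kind used in (\ref{2.4}). The integral of the entire form $e^{-\lambda S}h\omega$ over a cycle depends only on its end valleys. Applying this to the cycles of direction $\theta'$, we obtain $C_{\theta\theta'}$. The remaining statements hold because $\Psi_\theta$ and $\Psi_{\theta'}$ have the same invertible asymptotic expansion.
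\end{proof}

Let $\PP$ denote the collection $(\Psi,\Psi^-,\tilde\Psi,\tilde\Psi^-)$, and define $\PP_\theta$ similarly. Let $\mathbf C_{\theta\theta'}$ be the block diagonal matrix on $V\oplus V^-\oplus\tilde V\oplus\tilde V^-$ made of the four {\it Stokes matrices} given by Lemma \ref{L4}. For a block diagonal $g$, write $\PP g$ for the result of replacing $v$ with $gv$. Let $G$ be the smallest algebraic group containing $\mathbf C_{\theta\theta'}(\nu)$ for all admissible $\theta,\theta'$ and all $\nu\in\C$. Each family $\nu\mapsto\mathbf C_{\theta\theta'}(\nu)$ is connected and has $1$ in its closure, so $G$ is connected.

Let $\mu$ be the operator of finite order, on each of the four spaces, that is induced by $s\mapsto e^{2\pi i}s$. It permutes the branches at each zero cyclically. We have
\begin{equation}
\PP_{\theta+2\pi}(e^{-2\pi i}\lambda)=\PP_\theta(\lambda)\mu .
\label{2.5}
\end{equation}
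Hence $\mathbf C_{\theta+2\pi,\theta'+2\pi}=\mu^{-1}\mathbf C_{\theta\theta'}\mu$, and $\mu$ normalizes $G$.

\begin{lemma}\label{L5}
Let $P,Q$ be polynomials in the entries of four matrices.

{\rm(a)} If $P$ has coefficients in $\C(\lambda)$ and $P(\PP)=0$, then $P(\PP g)=0$ for all $g\in G$.

{\rm(b)} If $P,Q$ have constant coefficients, the rational function $P/Q$ is invariant under $G$ and $\mu$, and $Q(\PP)\neq0$, then $P(\PP)/Q(\PP)\in\C(\lambda)$.
\end{lemma}

\begin{proof}
(a) We may assume that the coefficients belong to $\lambda^{-1}\C[\lambda^{-1}]$. Then $P(\PP_\theta)$ is the Laplace transform of a combination of convolutions of the functions $h[v]$ and powers of $s$. The formula $f*g(s)=s\int_0^1f(s\tau)g(s-s\tau)\,d\tau$ shows that this combination is analytic along $\arg s=\theta$. Near $0$ it is the convergent Puiseux series ${\mathcal L}^{-1}P(\PP)$. Therefore
\begin{equation}
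P(\PP)=0\quad\Longrightarrow\quad P(\PP_\theta)=0\ \mbox{for every regular}\ \theta.
\label{2.6}
\end{equation}
Expand $P(Y\mathbf C_{\theta\theta'}(\nu))=\sum_\beta e^{\beta\nu}P_\beta(Y)$. If $P(\PP)=0$, then
$$
\sum_\beta e^{\beta\lambda}P_\beta(\PP_\theta)=P(\PP_{\theta'})=0.
$$
Let $\lambda\to\infty$ along a half-line on which the numbers $\Re\beta\lambda$ are distinct. For the dominant $\beta$ we get $P_\beta(\PP)=0$, and by (\ref{2.6}) this term can be removed. Continuing, we find that all $P_\beta(\PP)$ vanish. So $P(\PP\mathbf C_{\theta\theta'}(\nu))=0$. The matrices $g$ that preserve all relations form a Zariski closed set, stable under products. It contains the generators of $G$ and their inverses, hence $G$.

(b) The meromorphic functions $(P/Q)(\PP_\theta)$ agree on the overlaps of the half-planes. By (\ref{2.5}), they define a single-valued meromorphic function $R$ on $\C^*$. It has the expansion $(P/Q)(\PP)$ at infinity in all directions, so it is meromorphic there.

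Consider $\lambda\to0$. A cycle joining a left valley to a right one differs from its translate by $2\pi i$ by cycles that stay on one side, and the translation multiplies the integral by $e^{\mp2\pi i\lambda}$. By (\ref{2.1}) and (\ref{2.4}), each entry of $\PP_\theta$ is therefore $\lambda^{-2}$ times a convergent power series in $\lambda^{1/m\tilde m}$ and $\lambda\log\lambda$. A nonzero series of this kind is equivalent to $c\lambda^\alpha(\log\lambda)^j$ as $\lambda\to0$ with bounded argument. Thus $R$ grows at most polynomially near $0$, and $R$ is rational.
\end{proof}

By (\ref{2.3}) and Lemma \ref{L5}(a), the tensor $\sum\kappa_{x,j}v_{x,j}\otimes v^-_{x,j}$ is $G$-invariant. It identifies the $G$-module $V^-$ with $V^*$, and $V^-_\Out$ with the annihilator of $V_\In$. So we may regard $G$ as a subgroup of $GL(V)\times GL(\tilde V)$. Let $\mathfrak g$ be its Lie algebra.

We must take the rotational symmetries of $\rho$ into account. Let $d$ be the greatest common divisor of all $k$ with $\rho_k\neq0$. Then $\omega$ is the pullback under $y=z^d$ of a form
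$$
\omega_0=\rho^0(y)\frac{dy}{d\cdot y},\qquad\rho^0(z^d)=\rho(z).
$$
The rotations of order dividing $d$ act on $V$, $V^-$ and $E$, and preserve $\Psi$, $\Psi^-$ and their sums $\Psi_\theta,\Psi^-_\theta$. Hence they commute with $G$ and $\mu$, and preserve the above tensor. Let $V_0$, $V_0^-$, $E_0$ be the subspaces of fixed vectors. Then $V^-_0\cong V_0^*$, and $\Psi$ is invertible on $V_0\times E_0$. The space $V_0$ is the space $V$ for the form $\omega_0$. Each distinct zero of $\rho^0$ contributes $-1$ to the trace of $\mu$, so
\begin{equation}
\T(\mu|_{V_0})<0.
\label{2.7}
\end{equation}

We now quote \cite[Theorem 2.1b]{NPT}, which extends results of Rosenlicht and of Hrushovski and Itai. A nonzero rational form on a projective curve is {\it new} if it is not a pullback under a map of degree greater than one. It is {\it of general type} if it is not a pullback of an invariant form on $\C$, $\C^*$ or an elliptic curve. A {\it solution} of a form $f(y)\,dy$ is a solution of $f(y)y'=1$. The theorem reads as follows.

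{\it Let $y_1,\dots,y_r$ be nonconstant solutions, in one differential field, of new forms $\omega_1,\dots,\omega_r$ of general type. If they are algebraically dependent over $\C$, then for some $i\neq j$ there is an isomorphism of curves that carries $\omega_i$ to $\omega_j$ and $y_i$ to $y_j$.}

\begin{lemma}\label{L6}
Let $0\neq v\in V_0$ and $\tilde v\in\tilde V_0$. Let $H$ be a nonconstant rational function of $z^d$, and $\tilde H$ a rational function of $z^{\tilde d}$. Then $H[v]\neq0$. If $H[v]=\tilde H[\tilde v]$, then $\rho$ and $\tilde\rho$ are congruent.
\end{lemma}

\begin{proof}
The poles of $\omega_0$ are $0$ and $\infty$. They are multiple and have residues $1/d$ and $-1/d$, so $\omega_0$ is of general type. Suppose $\omega_0$ is a pullback under a map $F$. The target is a sphere, and $F(0)\neq F(\infty)$ because of the signs of the residues. The full preimage of these two points is $\{0,\infty\}$, so $F=y^e$ in a suitable coordinate. By the choice of $d$, $e=1$. Thus $\omega_0$ is new.

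For the same reason, an isomorphism carrying $\omega_0$ to $\omega_0$ or $\tilde\omega_0$ has the form $y\mapsto cy$. In the first case $c=1$. In the second, the residues give $d=\tilde d$. Then $\tilde\rho^0(cy)=\rho^0(y)$, and comparison of the highest and lowest coefficients gives $|c|=1$; so $\rho$ and $\tilde\rho$ are congruent.

Finally, $H[v]$ is a nontrivial linear combination of the values of $H$ on distinct solutions of $\omega_0$ in the field of Puiseux series. Either of the equalities $H[v]=0$ and $H[v]=\tilde H[\tilde v]$ is therefore an algebraic dependence between solutions, and the quoted theorem applies.
\end{proof}

\begin{lemma}\label{L7}
{\rm(a)} No proper nonzero subspace of $V_0$ is stable under both $G$ and $\mu$.

{\rm(b)} If there is an isomorphism $A:V_0\to\tilde V_0$ commuting with $G$ and $\mu$, then $\rho$ and $\tilde\rho$ are congruent.
\end{lemma}

\begin{proof}
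(a) Let $U$ be such a subspace, of dimension $r$. Choose independent $h_0,\dots,h_r\in E_0$ so that the columns $h_1,\dots,h_r$ of $\Psi|_U$ form an invertible matrix. Then
$$
\Psi(v,h_0)=\sum_{j=1}^rR_j\Psi(v,h_j)\qquad(v\in U).
$$
By Cramer's rule, the $R_j$ are ratios of $r\times r$ minors of $\Psi|_U$. Such ratios are invariant under $G$ and $\mu$, so $R_j\in\C(\lambda)$ by Lemma \ref{L5}(b). Clearing denominators, we obtain $e_l\in E_0$, not all zero, with
\begin{equation}
\sum_l\lambda^l\Psi(v,e_l)=0\qquad(v\in U).
\label{2.8}
\end{equation}
This means that $H[v]=0$ for $H=\sum\delta^le_l$. By Lemma \ref{L6}, $H$ is constant. But then (\ref{2.8}) holds for all $v\in V_0$, which contradicts the invertibility of $\Psi$ on $V_0\times E_0$.

(b) Take $0\neq h\in E_0$ and a basis $\tilde h_j$ of $\tilde E_0$, and write $\Psi(v,h)=\sum R_j\tilde\Psi(Av,\tilde h_j)$ for $v\in V_0$. The $R_j$ are again invariant ratios of determinants, hence rational in $\lambda$. Let $q(\lambda)$ be their common denominator. As before, $H[v]=\tilde H[Av]$ for all $v\in V_0$, with $H=q(\delta)h$ and some rational $\tilde H$. The function $H$ is not constant, since ${\mathcal L}H[v]=q(\lambda)\Psi(v,h)$ is not identically zero. Apply Lemma \ref{L6}.
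\end{proof}

The circle $\SS$ is a closed trajectory of direction $\pi/2$. We now extract from this an operator of rank one.

\begin{lemma}\label{L8}
The algebra $\mathfrak g$ contains a pair $(T,\tilde T)$ of the form
$$
Tv=\psi(v)v_*,\qquad\tilde Tv=\tilde\psi(v)\tilde v_* ,
$$
where $0\neq v_*\in V_0\cap V_\In$ and $\psi\neq0$ is a rotation invariant functional vanishing on $V_\In$. The same holds for $\tilde v_*$ and $\tilde\psi$, except that $\tilde T$ may be zero.
\end{lemma}

\begin{proof}
The function $\sigma=\Re S$ is harmonic on $\C^*$, vanishes on $\SS$, and is odd under $z\mapsto1/\bar z$. Let $\mathcal C$ be the maximal open annulus around $\SS$ foliated by regular closed level curves of $\sigma$. The map $S$ identifies it with the cylinder $\{|\Re S|<b\}/2\pi i\Z$. Here $b<\infty$: otherwise $\mathcal C$ would contain a punctured neighbourhood of $0$, whereas $\sigma$ takes both signs in every such neighbourhood.

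By maximality, each boundary circle of the cylinder has points that are mapped to zeros of $\rho$. We call them outer and inner {\it corners}. Different corners give different zeros. Indeed, outer and inner corners are separated by $\SS$, and an arc between two corners of one circle cannot be a closed loop because the periods of $\omega$ lie in $2\pi i\Z$.

Every regular closed level curve of $\sigma$ lies in $\mathcal C$. By the maximum principle, such a curve surrounds $0$. If it is not $\SS$, then on the annulus between it and $\SS$ the function $\sigma$ is a multiple of a harmonic measure, and so has no critical points.

We claim that, for small $|\cos\theta|\neq0$, every connection of direction $\theta$ is a segment crossing $\mathcal C$ from a corner to a corner. Along a trajectory, $w'=e^{i\theta}/\rho$. At a critical point of $\Re w$ this gives
$$
\Re w''=|w'|^2\Re(z\rho'/\rho),
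$$
which is positive for large $|z|$ and negative for small $|z|$. Hence all connections lie in a fixed compact set $K\subset\C^*$.

Fix a number between each two consecutive critical values of $\sigma$. A non-closed level curve at one of these finitely many levels leaves a compact neighbourhood of $K$ within bounded length, in both directions. A trajectory with small $|\cos\theta|$ that meets this curve in $K$ follows it closely, and so leaves $K$ before it can reach a zero. Thus a connection meets these levels only in $\mathcal C$. Along a connection, $\sigma$ varies strictly monotonically from one critical value to another. Looking at the first and the last level that it meets, we see that both its ends lie on $\partial\mathcal C$. The claim is proved.

Let $\theta<\theta'$ be regular directions slightly greater than $\pi/2$. As the direction varies from $\theta$ to $\theta'$, the end valley of a ray changes only when the ray becomes a connection. This happens finitely many times. Such a connection goes from an outer corner $\xi$ to an inner corner $\eta$, and $S$ increases along it by some $\beta=-2b+i\tau$. Just before and just after this direction, the ray passes $\eta$ on opposite sides. It then follows one or the other of the two rays from $\eta$ that make angles $\pm\pi$ with the connection. These two rays are distinct, since the total angle at $\eta$ is at least $4\pi$, and they are not connections.

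Let $v_\eta\in V_\In$ be the difference of these two branches, the one followed after the jump minus the one followed before it. Let $\psi_\xi(v)$ be the coefficient in $v$ of the branch that enters $\mathcal C$ at $\xi$. They depend only on the corners. The jump of $\Psi_\theta(v,h)$ equals $e^{-\lambda\beta}\psi_\xi(v)\Psi_\theta(v_\eta,h)$. Since $\psi_\xi(v_\eta)=0$ for all $\xi,\eta$, the jumps add up:
$$
C_{\theta\theta'}(\lambda)=1+\sum_\beta e^{-\lambda\beta}X_\beta,\qquad X_\beta v=\sum\psi_\xi(v)v_\eta.
$$
The last sum is over the connections with increment $\beta$ and direction between $\theta$ and $\theta'$. The same formula holds for $\tilde C_{\theta\theta'}$.

The square of $(C_{\theta\theta'}(\nu)-1,\tilde C_{\theta\theta'}(\nu)-1)$ is zero. So this pair is the logarithm of a unipotent element of $G$, and lies in $\mathfrak g$. Exponentials are linearly independent, hence $(X_\beta,\tilde X_\beta)\in\mathfrak g$ for each $\beta$.

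Take a large $\tau_0$, choose $\theta,\theta'$ to include the directions of all $\beta\in-2b+i[\tau_0,\tau_0+2\pi)$, and sum over these $\beta$. Every pair $(\xi,\eta)$ is joined by exactly one segment with such an increment. We obtain $T$ with $\psi=\sum\psi_\xi$ and $v_*=\sum v_\eta$. Both are nonzero because different corners give different zeros. Both are rotation invariant because rotations permute the corners. The second component of the sum is the analogous operator if $\tilde b=b$, and is zero otherwise.
\end{proof}

We will use the following theorem of E.~Cartan, see \cite{GQS}: {\it a complex Lie subalgebra of $\mathfrak{sl}(U)$ that acts irreducibly on $U$ and contains an operator of rank one is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$.}

\begin{lemma}\label{L9}
The image $\mathfrak s$ of $\mathfrak g$ in ${\rm End}\,V_0$ is $\mathfrak{sl}(V_0)$ or $\mathfrak{sp}(V_0)$. The same holds for the image $\tilde{\mathfrak s}$ of $\mathfrak g$ in ${\rm End}\,\tilde V_0$.
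\end{lemma}

\begin{proof}
The determinant of $C_{\theta\theta'}|_{V_0}$ is an invertible exponential polynomial, hence of the form $ce^{\beta\lambda}$. It tends to $1$ in a sector, so it equals $1$. Thus $\mathfrak s\subset\mathfrak{sl}(V_0)$.

Since $\mu$ normalizes $G$, Lemma \ref{L7}(a) implies that the $G$-module $V_0$ is semisimple and that $\mu$ permutes its isotypic components transitively. If there were several components, the trace of $\mu$ would be zero, contrary to (\ref{2.7}). So $V_0$ is a multiple of an irreducible module. The multiplicity is one because $T|_{V_0}$ has rank one. As $G$ is connected, $\mathfrak s$ acts irreducibly, and Cartan's theorem applies. Interchanging $\rho$ and $\tilde\rho$ gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Let $(Y,\tilde Y)\in\mathfrak g$ and $(Z,\tilde Z)=([T,Y],[\tilde T,\tilde Y])\in\mathfrak g$. For $v\in V_\In$ we have $Zv=\psi(Yv)v_*$. So $Z$ preserves $V_\In$ and has trace $\psi(Yv_*)$ on it. Since $\T Z=0$, the contragredient operator has the same trace on $V^-_\Out=(V/V_\In)^*$. Therefore $\exp t(Z,\tilde Z)$ multiplies $D$ by $e^{2t\psi(Yv_*)}$, and multiplies $\tilde D$ by the analogous factor. By Lemmas \ref{L3} and \ref{L5}(a), the relation $D=R\tilde D$ is preserved. Hence
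\begin{equation}
\psi(Yv_*)=\tilde\psi(\tilde Y\tilde v_*)\quad\mbox{for all}\ (Y,\tilde Y)\in\mathfrak g.
\label{2.9}
\end{equation}

Let $\mathfrak g_0$ be the image of $\mathfrak g$ in $\mathfrak s\oplus\tilde{\mathfrak s}$. It projects onto both summands, which are simple. By Goursat's lemma, $\mathfrak g_0$ is either the whole sum or the graph of an isomorphism $\mathfrak s\to\tilde{\mathfrak s}$. The two sides of (\ref{2.9}) depend only on $Y|_{V_0}$ and $\tilde Y|_{\tilde V_0}$ respectively. The left side is not identically zero, since $\mathfrak sv_*=V_0$. So $\mathfrak g_0$ is a graph.

The algebras $\mathfrak{sl}_n$ $(n\geq2)$ and $\mathfrak{sp}_{2n}$ $(n\geq2)$ are pairwise non-isomorphic, and their automorphisms take the standard representation to itself or to its dual. Since $G$ is connected, the $G$-module $V_0$ is isomorphic to $\tilde V_0$ or to $\tilde V_0^*\cong\tilde V^-_0$. In the second case, replace $\tilde\rho(z)$ with the congruent density $\tilde\rho(1/z)$. Up to the substitution $z\mapsto1/z$, this changes $\tilde\omega$ into $-\tilde\omega$. It therefore interchanges $\tilde V$ and $\tilde V^-$ without changing $G$. So we may assume that there is a $G$-isomorphism $A:V_0\to\tilde V_0$.

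As $\mu$ normalizes $G$, the operator $A^{-1}\mu A\mu^{-1}$ commutes with $G$ on $V_0$. By Schur's lemma, $A^{-1}\mu A=c\mu$ with a scalar $c$. We have $|c|=1$ because $\mu$ has finite order, and $c>0$ by (\ref{2.7}) applied to both densities. Thus $A$ commutes with $\mu$. By Lemma \ref{L7}(b), $\rho$ and $\tilde\rho$ are congruent.
\end{proof}

\section{Proof of Theorem \ref{Th4}}

(1) Normalize $\rho_0=1$. For $\lambda\neq0$, the zeroth Fourier coefficient of (\ref{1.3}) gives $u_0=-\sum_{l\neq0}\rho_{-l}u_l$. Eliminating $u_0$, we see that the numbers $1/\lambda_n$ are the eigenvalues of the Hilbert--Schmidt matrix
$$
M=\Big(\frac{\rho_{j-l}-\rho_j\rho_{-l}}{\sqrt{|jl|}}\Big)_{j,l\neq0}.
$$
So, for an integer $k\geq2$ and $\deg\rho\leq m$, the value $\zeta_\rho(k)=\T M^k$ is a polynomial in $\rho_{\pm1},\dots,\rho_{\pm m}$. By Hilbert's basis theorem, the ideal generated by all the differences $\zeta_\rho(k)-\zeta_{\tilde\rho}(k)$ is generated by those with $k\leq N(m)$. If the latter vanish, then all the power sums coincide, and hence so do the spectra. Apply Theorem \ref{Th3}.

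(2) Let $r(\rho,\tilde\rho)$ be the least uniform distance from $\rho$ to a density congruent to $\tilde\rho$. Set
$$
e(\rho,\tilde\rho)=\sup_{n\geq1}\big|\log\lambda_n(\rho)-\log\lambda_n(\tilde\rho)\big|.
$$
By the min-max principle,
\begin{equation}
e(\rho,\tilde\rho)\leq\max_\SS|\log\rho-\log\tilde\rho|.
\label{3.1}
\end{equation}
Let $K_m$ be the compact set of trigonometric polynomials of degree at most $m$ with $1/m\leq\rho\leq m$. On $K_m\times K_m$ the functions $r$ and $e$ are continuous, and $e=0$ implies $r=0$ by Theorem \ref{Th3}. So there is a decreasing sequence $\eta_m\in(0,1]$ such that $e\leq\eta_m$ implies $r\leq1/m$ on $K_m\times K_m$. Put $\varepsilon_n=2^{-n}\eta_n$.

Let $\rho$ and $\tilde\rho$ be isospectral densities with Fourier coefficients $O(\varepsilon_{|n|})$. Their $m$-th partial Fourier sums $\rho^{(m)}$ and $\tilde\rho^{(m)}$ differ from them by $O(2^{-m}\eta_m)$. For large $m$ these sums belong to $K_m$, and $e(\rho^{(m)},\tilde\rho^{(m)})\leq\eta_m$ by (\ref{3.1}). Hence $r(\rho^{(m)},\tilde\rho^{(m)})\leq1/m$. Letting $m\to\infty$, we get $r(\rho,\tilde\rho)=0$. \qed

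\section{Some open questions}

The sequence $\varepsilon_n$ comes from a compactness argument, and we only know that it cannot be geometric. Can one take $\varepsilon_n=e^{-n^2}$? Is the conclusion true for all densities that extend holomorphically to $\C^*$? We also have no bound for $N(m)$. Nor do we decide whether a one-point arc length quadrature domain can be isospectral to a smooth domain outside this class.

The examples of \cite{HST} are branched covers of one and the same disc. We expect that every isospectral pair of rational densities arises in this way.

\begin{conjecture}
Let $\rho$ and $\tilde\rho$ be positive rational functions on $\SS$ with the same Steklov spectrum. Then, after replacing $\tilde\rho(z)$ with $\tilde\rho(1/z)$ if necessary, there are a positive rational function $\rho^0$ and Blaschke products $B,\tilde B$ of the same degree such that
$$
\rho=(\rho^0\circ B)\,|B'|,\qquad\tilde\rho=(\rho^0\circ\tilde B)\,|\tilde B'|.
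$$
\end{conjecture}

Our proof meets two obstacles here. If $\omega$ has several poles in the disc, it may have several cylinders of closed trajectories, and the operator of Lemma \ref{L8} need not have rank one. If $\omega$ has simple poles, the Stokes matrices are no longer exponential polynomials and need not have determinant one. The second obstacle arises already when $a=1/\rho$ is a generic trigonometric polynomial, the case in which the zeta-invariants of \cite{MS} are polynomials in finitely many variables.

\begin{thebibliography}{99}

\bibitem{AC} H. Ammari and M. J. Colbrook, On the planar Neumann--Poincar\'e inverse spectral problem, arXiv:2610.29661.

\bibitem{E} J. Edward, An inverse spectral result for the Neumann operator on planar domains, J. Funct. Anal. 111 (1993), 312--322.

\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. Sher, The Steklov spectrum of surfaces: asymptotics and invariants, Math. Proc. Cambridge Philos. Soc. 157 (2014), 379--389.

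\bibitem{GP} A. Girouard and I. Polterovich, Spectral geometry of the Steklov problem, J. Spectr. Theory 7 (2017), 321--359.

\bibitem{GQS} V. Guillemin, D. Quillen and S. Sternberg, The classification of the irreducible complex algebras of infinite type, J. Analyse Math. 18 (1967), 107--112.

\bibitem{Gu} B. Gustafsson, Application of half-order differentials on Riemann surfaces to quadrature identities for arc-length, J. Analyse Math. 49 (1987), 54--89.

\bibitem{HST} T. Hu, J. Shi and Q. Tang, Strictly convex Steklov-isospectral plane domains, arXiv:2608.10557.

\bibitem{JW} Y. Jin and Z. Wang, Steklov spectral geometry for annular surfaces: inverse spectral results and isospectral compactness, arXiv:2607.10108.

\bibitem{JS1} A. Jollivet and V. Sharafutdinov, On an inverse problem for the Steklov spectrum of a Riemannian surface, Contemp. Math. 615 (2014), 165--191.

\bibitem{JS2} A. Jollivet and V. Sharafutdinov, An inequality for the Steklov spectral zeta function of a planar domain, J. Spectr. Theory 8 (2018), 271--296.

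\bibitem{JS3} A. Jollivet and V. Sharafutdinov, Steklov zeta-invariants and a compactness theorem for isospectral families of planar domains, J. Funct. Anal. 275 (2018), 1712--1755.

\bibitem{Ka} N. M. Katz, Exponential Sums and Differential Equations, Princeton University Press, 1990.

\bibitem{KL} S. Krymski, M. Levitin, L. Parnovski, I. Polterovich and D. Sher, Inverse Steklov spectral problem for curvilinear polygons, Int. Math. Res. Not. (2021), 1--37.

\bibitem{MS} E. Malkovich and V. Sharafutdinov, Zeta-invariants of the Steklov spectrum for a planar domain, arXiv:1404.2117.

\bibitem{NPT} M. P. Noordman, M. van der Put and J. Top, Autonomous first order differential equations, Trans. Amer. Math. Soc. 375 (2022); theorem numbers refer to arXiv:1904.08152.

\bibitem{Ph} F. Pham, La descente des cols par les onglets de Lefschetz, avec vues sur Gauss--Manin, Ast\'erisque 130 (1985), 11--47.

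\bibitem{PS} M. van der Put and M. F. Singer, Galois Theory of Linear Differential Equations, Springer, 2003.

\bibitem{We} R. Weinstock, Inequalities for a classical eigenvalue problem, J. Rational Mech. Anal. 3 (1954), 745--753.

\end{thebibliography}

\end{document}
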